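\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Harmonic Bergman projectors for arbitrary\\ radial measures on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every finite radial measure $\sigma$ on a $q$-homogeneous tree, $q\geq2$, the harmonic Bergman projector is bounded on $L^p(\sigma)$ for $1<p<\infty$, is of weak type $(1,1)$, and is unbounded on $L^1(\sigma)$. This answers a question of De~Mari, Monti and Vallarino, who treated exponentially decreasing measures. We determine the norm of the projector on $L^p(\sigma)$ up to absolute constants, and we find all the radial measures for which the B\'ekoll\'e--Bonami theorem holds. These results are valid on every radial tree whose vertices have at least two successors. On a general radial tree, we show that boundedness with respect to a radial weight is equivalent to a reverse H\"older inequality.
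\end{abstract}

\section*{Introduction}
{\let\thefootnote\relax
\footnotetext{Keywords: Bergman projectors; radial trees; radial measures; B\'ekoll\'e--Bonami weights.}
\footnotetext{Mathematics Subject Classification (2020): 05C05; 31C20; 42B20; 46E22.}}

This paper concerns the orthogonal projection $P_\sigma$ of $L^2(\sigma)$ onto the space $\cA^2(\sigma)$ of square integrable harmonic functions on a tree. Cohen, Colonna, Picardello and Singman~\cite{CCPS} introduced these spaces on the $q$-homogeneous tree for \emph{reference measures}, the finite measures with a positive, radial and decreasing density. De~Mari, Monti and Vallarino~\cite{DMV} computed the kernel of $P_\sigma$ for all such measures. For $\mu_\alpha(x)=q^{-\alpha|x|}$, $\alpha>1$, they proved that the projector is of weak type $(1,1)$ and is bounded on $L^p(\mu_\alpha)$, $1\le p<\infty$, exactly when $p>1$. They raised the same question for general reference measures, and in particular for the so-called optimal ones. We show that no assumption on the decay or the monotonicity of the density is needed.

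\bigskip

The later results that we know of for the combinatorial Laplacian enlarge the class of trees, but keep the analogues of $\mu_\alpha$. Conde-Alonso, De~Mari, Monti, Rizzo and Vallarino~\cite{CDMRV} obtained endpoint and sparse bounds on radial trees of unbounded degree. Conde Alonso, Monti and Rizzo~\cite{CMR}, working with a root at infinity, introduced a B\'ekoll\'e--Bonami class built on sectors and pruned sectors. They proved weighted bounds for this class, with a converse for a larger positive operator. Both papers use that a sector has about the same measure as its first vertex, which fails already for the reference measure $q^{-|x|}(1+|x|)^{-2}$. Ottazzi and Santagati~\cite{OS} proved $L^p$ and weak type bounds for much more general measures, but for a different projector. Their Laplacian averages over successors only, so that the basic harmonic functions are constant on sectors.

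On the disk, the corresponding question is Dostani\'c's problem~\cite{Do}, and the answer is different. Li and Wang~\cite{LW} showed that, for $p\ne2$, a radial weight gives a bounded holomorphic projector only if its tails are doubling. R\"atty\"a and Wang~\cite{RW} then characterized the good pairs of radial weights by a condition on their moments.

Our main result, Theorem~\ref{thm:main}, holds for every finite radial measure on every radial tree whose vertices have at least two successors. Let $P^+_\sigma$ be the operator whose kernel is the modulus of the Bergman kernel, and let $p^*=\max\{p,p/(p-1)\}$. Then
\[
\tfrac1{144}\,\cN_\sigma(p^*)\le\|P_\sigma\|_{L^p(\sigma)\to L^p(\sigma)}\le\|P^+_\sigma\|_{L^p(\sigma)\to L^p(\sigma)}\le 64\,\cN_\sigma(p^*),
\]
where $\cN_\sigma(t)\le t+1$ is the largest number of distinct integers $\lfloor\log_2\sigma(\{|x|\ge k\})\rfloor$ in an interval of length $t$. The weak type $(1,1)$ inequality holds with an absolute constant (Theorem~\ref{thm:weak}). If vertices with one successor are allowed, boundedness can fail, and Theorem~\ref{thm:radial} gives a necessary and sufficient condition for it, also in the presence of a radial weight. The radiality of $\sigma$ cannot be dropped (Example~\ref{ex:nonradial}).

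We then consider nonradial weights, in the spirit of~\cite{BB}. The condition of~\cite{CMR} is sufficient for every $\sigma$. It is not always necessary, and Theorem~\ref{thm:BB} identifies the measures for which it is. On a homogeneous tree they are those whose tails are halved in a bounded number of steps. For the other measures we do not describe all the good nonradial weights.

The key fact is that the coefficients of the kernel form a unimodal sequence, so that a summation by parts bounds its spherical means by the largest coefficient. The same device is used on the disk in~\cite{RW}. On a tree the partial sums are positive operators, and this is why we also control $P^+_\sigma$.

Section~\ref{sec:spaces} decomposes $\cA^2(\sigma)$, and Section~\ref{sec:kernel} contains the kernel estimates. Section~\ref{sec:Lp} treats the $L^p$ bounds and radial weights. Section~\ref{sec:weights} treats the weak type estimate and general weights.

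We write $\N=\{0,1,\dots\}$ and $p'=p/(p-1)$. The notation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. A \emph{weight} is a positive function $\omega$ on the tree. We put $\omega'=\omega^{1-p'}$ and, for a set $E$, $\omega(E)=\int_E\omega\,d\sigma$. The norms of functions and operators on $L^p(\sigma)$ and $L^p(\omega\sigma)$ are denoted by $\|\cdot\|_p$ and $\|\cdot\|_{p,\omega}$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\sigma)$. An integral operator is called bounded if it is bounded on finitely supported functions.

\section{Harmonic Bergman spaces}\label{sec:spaces}

\subsection{Preliminaries on radial trees}

Let $X$ be a locally finite tree with origin $o$. We denote by $|x|$ the distance of $x$ from $o$, and by $S_n$ the sphere $\{|x|=n\}$. For $k\le|x|$, let $x_k$ be the vertex of the path $[o,x]$ which lies in $S_k$. The \emph{confluent} $z\wedge x$ is the last common vertex of $[o,z]$ and $[o,x]$. The \emph{sector}, the \emph{pruned sector} and the set of \emph{successors} of $v$ are
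\[
T_v=\{x: v\in[o,x]\},\qquad U_v=T_v\setminus\{v\},\qquad s(v)=T_v\cap S_{|v|+1}.
\]
We always assume that $X$ is \emph{radial}, that is, $\#s(v)=q_{|v|}$, where $q_0\ge2$ and $q_n\ge1$. We call $X$ \emph{branching} if $q_n\ge2$ for all $n$. The $q$-homogeneous tree has $q_0=q+1$ and $q_n=q$ for $n\geq1$. Set
\[
N_n=\#S_n,\qquad R_n=\sum_{j=1}^n\frac1{N_j},\qquad \phi_0(n)=1,\qquad \phi_k(n)=(R_n-R_{k-1})_+\quad(k\ge1).
\]
Thus $\phi_k(n)>0$ exactly when $n\ge k$. We identify sequences on $\N$ with radial functions on $X$.

A function $f$ is \emph{harmonic} if $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$ vanishes for every $x$, the sum being over the neighbors of $x$.

\begin{defn}
A \emph{radial measure} is a measure $\sigma$ on $X$ with a strictly positive radial density. We put $\rho_n=\sigma(S_n)$ and $\tau_k=\sum_{n\ge k}\rho_n$, and we call $\sigma$ \emph{admissible} if $\sum_n(1+R_n^2)\rho_n<\infty$.
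\end{defn}

On a branching tree $R_n\le1$, so that admissible means finite. In general, the proof of Proposition~\ref{prop:dec} shows that $\cA^2(\sigma)$ contains no nonconstant function unless $\sigma$ is admissible. Except in Example~\ref{ex:nonradial}, $\sigma$ is an admissible radial measure. Note that
\begin{equation}\label{eq:sectors}
\sigma(T_v)=\tau_k/N_k,\qquad \sigma(U_v)=\tau_{k+1}/N_k,\qquad v\in S_k.
\end{equation}

\subsection{An orthogonal decomposition of $\cA^2(\sigma)$}

Let $V_0$ be the space of functions on $S_0$. For $k\ge1$, let $V_k$ be the space of functions on $S_k$ with zero sum on every $s(v)$, $v\in S_{k-1}$. Then $V_k\ne\{0\}$ exactly when $k$ belongs to
\[
\cI=\{0\}\cup\{k\ge1:q_{k-1}\ge2\}.
\]
For $\xi\in V_k$ and a sequence $g$ vanishing on $[0,k)$, put $(g\otimes\xi)(x)=g(|x|)\xi(x_k)$ if $|x|\ge k$, and $0$ otherwise. Let $e_k=\phi_k/\|\phi_k\|_2$. The next statement reformulates the bases constructed in~\cite{DMV,CDMRV}.

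\begin{prop}\label{prop:dec}
If $\xi\in V_k$ and the sequence $g\in L^2(\sigma)$ vanishes on $[0,k)$, then
\[
P_\sigma(g\otimes\xi)=\langle g,e_k\rangle\,e_k\otimes\xi .
\]
\end{prop}

\begin{proof}
Give each sphere its uniform probability, and fix a real orthonormal basis $\Xi_k$ of $V_k$. The functions $x\mapsto\xi(x_k)$, with $\xi\in\Xi_k$ and $k\le n$, are orthonormal on $S_n$, and there are $N_n$ of them. Hence every function on $X$ has a unique expansion $f=\sum_k\sum_{\xi\in\Xi_k}g_\xi\otimes\xi$, which is finite on each sphere, and $\|f\|_2^2=\sum_\xi\|g_\xi\|_2^2$.

For $\xi\in V_k$ we have $\Delta(g\otimes\xi)=\tilde g\otimes\xi$, where $\tilde g$ vanishes on $[0,k)$ and
\[
N_n\tilde g(n)=N_{n+1}\big(g(n+1)-g(n)\big)-N_n\big(g(n)-g(n-1)\big),\qquad n\ge k,
\]
the last term being absent if $n=0$. On $S_{k-1}$ we used the zero sum condition. So $f$ is harmonic if and only if $g_\xi$ is a multiple of $\phi_k$ for all $k$ and $\xi\in\Xi_k$. The formula follows.
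\end{proof}

\section{The reproducing kernel of $\cA^2(\sigma)$}\label{sec:kernel}

Let $K$ be the kernel of $P_\sigma$, so that
\[
P_\sigma f(z)=\sum_{x\in X}K(z,x)f(x)\sigma(x),\qquad P^+_\sigma f(z)=\sum_{x\in X}|K(z,x)|f(x)\sigma(x).
\]
We put
\[
c_k(n,m)=e_k(n)e_k(m),\qquad c^*(n,m)=\max_{k\in\cI}c_k(n,m).
\]
Observe that $c_k(n,m)=0$ for $k>\min\{n,m\}$. Let $D_k(z,x)=N_k$ if $|z\wedge x|\ge k$ and $D_k(z,x)=0$ otherwise, and let $D_{-1}=0$. If $z\in S_n$, $x\in S_m$ and $k\le\min\{n,m\}$, the completeness of the above basis on $S_k$ gives $\sum_{j\le k}\sum_{\xi\in\Xi_j}\xi(z_j)\xi(x_j)=D_k(z,x)$. By Proposition~\ref{prop:dec} and a summation by parts,
\begin{equation}\label{eq:K}
K(z,x)=\sum_{k}c_k(n,m)\,(D_k-D_{k-1})(z,x)=\sum_{k=0}^{|z\wedge x|}N_k\,(c_k-c_{k+1})(n,m).
\end{equation}

\begin{lem}\label{lem:uni}
For all $n,m\in\N$, the sequence $k\mapsto c_k(n,m)$ is nondecreasing up to a maximum point and nonincreasing after it.
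\end{lem}

\begin{proof}
It suffices to show that $c_j\ge c:=\min\{c_i,c_k\}$ whenever $i<j<k$. We may assume $k\le\min\{n,m\}$. There are $a,b\ge0$ such that $\phi_j\le a\phi_i+b\phi_k$, with equality on $[k,\infty)$. Indeed, if $i\ge1$ write $R_{j-1}=aR_{i-1}+bR_{k-1}$ with $a+b=1$, and if $i=0$ take $a=R_{k-1}-R_{j-1}$ and $b=1$. The Cauchy--Schwarz and triangle inequalities give
\begin{align*}
\sqrt{\phi_j(n)\phi_j(m)}&\ge a\sqrt{\phi_i(n)\phi_i(m)}+b\sqrt{\phi_k(n)\phi_k(m)}\\
&\ge\sqrt c\,\big(a\|\phi_i\|_2+b\|\phi_k\|_2\big)\ge\sqrt c\,\|\phi_j\|_2.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:means}
For all $n,m\in\N$ and $z\in S_n$,
\[
c^*(n,m)\le\frac1{N_m}\sum_{x\in S_m}|K(z,x)|\le2c^*(n,m).
\]
Consequently, if $C^*g(n)=\sum_mc^*(n,m)g(m)\rho_m$, then for $1\le p<\infty$ and every radial weight $\omega$
\begin{equation}\label{eq:red}
\|P_\sigma^+\|_{p,\omega}\le2\|C^*\|_{p,\omega}.
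\end{equation}
\end{thm}

\begin{proof}
Let $k_0<\dots<k_r$ be the elements of $\cI$ not exceeding $\min\{n,m\}$. For the other $k\le\min\{n,m\}$ we have $D_k=D_{k-1}$ on $S_n\times S_m$. Hence, on this set,
\[
K=\sum_{i<r}(c_{k_i}-c_{k_{i+1}})D_{k_i}+c_{k_r}D_{k_r}.
\]
Each $D_{k_i}(z,\cdot)$ is nonnegative and has mean $1$ on $S_m$. By Lemma~\ref{lem:uni}, the moduli of the coefficients add up to at most $2c^*(n,m)$. This is the upper bound.

If $0\neq\xi\in V_k$ and $k\le\min\{n,m\}$, the mean of $K(z,x)\xi(x_k)$ over $x\in S_m$ is $c_k(n,m)\xi(z_k)$. The mean of $|K(z,\cdot)|$ is the same for all $z\in S_n$, by~\eqref{eq:K}. Choosing $z$ so that $|\xi(z_k)|$ is maximal gives the lower bound.

Finally, $K$ is symmetric. By Schur's test, $|K|$ defines an operator from $L^p(S_m)$ to $L^p(S_n)$ of norm at most $2c^*(n,m)$, with respect to the uniform probabilities. If $g(m)=\|f\|_{L^p(S_m)}$, then $\|P^+_\sigma f\|_{L^p(S_n)}\le2C^*g(n)$, and~\eqref{eq:red} follows.
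\end{proof}

In the rest of this section $X$ is branching. Let $r_n=\sum_{j>n}N_j^{-1}$, so that $r_{n}\le r_{n-1}/2$. We normalize the functions $\phi_k$ by setting
\[
\varphi_0=1,\qquad \varphi_k(n)=\frac{\phi_k(n)}{r_{k-1}}=\Big(1-\frac{r_n}{r_{k-1}}\Big)_+\quad(k\geq1),\qquad\beta_k=\|\varphi_k\|_2^2 .
\]
Then $\varphi_{k+1}\le\varphi_k$, and $\frac12\le\varphi_k\le1$ on $[k,\infty)$. Therefore
\begin{equation}\label{eq:size}
\frac{\tau_k}4\le\beta_k\le\tau_k,\qquad\frac1{4\tau_k}\le c_k(n,m)\le\frac4{\tau_k}\quad(n,m\ge k).
\end{equation}
We put $\psi_k=\varphi_k-\varphi_{k+1}\ge0$ and $\varepsilon_k=1-\beta_{k+1}/\beta_k\in(0,1)$. Note that $\sum_k\psi_k=1$.

\begin{prop}\label{prop:point}
Let $X$ be branching. For all $z,x\in X$,
\begin{equation}\label{eq:upper}
|K(z,x)|\le4\sum_{v:\,z,x\in T_v}\frac{\psi_{|v|}(|z|)+\psi_{|v|}(|x|)}{\sigma(T_v)}+4\sum_{v:\,z,x\in U_v}\frac{\varepsilon_{|v|}}{\sigma(U_v)} .
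\end{equation}
Moreover,
\begin{equation}\label{eq:lower}
K(v,x)\ge\frac1{8\sigma(T_v)},\qquad v\in X,\ x\in T_v.
\end{equation}
\end{prop}

\begin{proof}
We have
\[
(c_k-c_{k+1})(n,m)=\frac{\varphi_k(n)\varphi_k(m)-\varphi_{k+1}(n)\varphi_{k+1}(m)}{\beta_k}-\varepsilon_kc_{k+1}(n,m).
\]
The numerator lies between $0$ and $\psi_k(n)+\psi_k(m)$, and the last term vanishes unless $n,m>k$. So~\eqref{eq:upper} follows from~\eqref{eq:sectors},~\eqref{eq:K} and~\eqref{eq:size}. If $x\in T_v$, all the terms of the first sum in~\eqref{eq:K} for $K(v,x)$ are nonnegative. The one with $k=|v|$ is at least $c_kN_k/2$, which gives~\eqref{eq:lower}.
\end{proof}

\section{Boundedness of the Bergman projector on $L^p(\sigma)$}\label{sec:Lp}

We first state two theorems and discuss their consequences. They are proved in Subsection~\ref{sub:proofs}. Recall that $p^*=\max\{p,p'\}$, and define
\[
\Lambda_\sigma=\{\lfloor\log_2\tau_k\rfloor:k\in\N\},\qquad\cN_\sigma(t)=\max_{a\in\mathbb R}\#\big(\Lambda_\sigma\cap[a,a+t]\big)\le t+1 .
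\]

\begin{thm}\label{thm:main}
Let $\sigma$ be a finite radial measure on a branching tree. For $1<p<\infty$,
\[
\tfrac1{144}\,\cN_\sigma(p^*)\le\|P_\sigma\|_p\le\|P_\sigma^+\|_p\le64\,\cN_\sigma(p^*).
\]
Furthermore, $P_\sigma$ is unbounded on $L^1(\sigma)$.
\end{thm}

\begin{thm}\label{thm:radial}
Let $\sigma$ be an admissible measure on a radial tree, let $\omega$ be a radial weight, and let $1<p<\infty$. Then the statements below are equivalent:
\begin{enumerate}
\item[(i)] $P^+_\sigma$ is bounded on $L^p(\omega\sigma)$;
\item[(ii)] $P_\sigma$ is bounded on $L^p(\omega\sigma)$;
\item[(iii)] $\displaystyle\gamma:=\sup_{k\in\cI}\frac{\|\phi_k\|_{p,\omega}\|\phi_k\|_{p',\omega'}}{\|\phi_k\|_2^2}<\infty$.
\end{enumerate}
\end{thm}

\begin{oss}
For $\mu_\alpha$ on the $q$-homogeneous tree, $\tau_{k+1}=q^{1-\alpha}\tau_k$ when $k\geq1$. Theorem~\ref{thm:main} then gives, with absolute constants,
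\[
\|P_{\mu_\alpha}\|_p\simeq1+\frac{p^*}{1+(\alpha-1)\log q}.
\]
For $\sigma(x)=e^{-|x|^2}$ and fixed $q$, it gives $\|P_\sigma\|_p\simeq\sqrt{p^*}$.

On a branching tree, $\phi_k$ may be replaced by $\one_{[k,\infty)}$ in (iii). For $\sigma=\mu_\beta$ and $\omega\sigma=\mu_\alpha$, this is the condition $p(\beta-1)>\alpha-1$ of~\cite{DMV}. The case $p=1$ is settled by Theorem~\ref{thm:means}: for radial $\omega$, the projector is bounded on $L^1(\omega\sigma)$ if and only if $C^*\omega\lesssim\omega$.
\end{oss}

Theorem~\ref{thm:radial} identifies the radial trees on which every measure gives a bounded projector.

\begin{cor}
Let $1<p<\infty$, $p\ne2$. Then $P_\sigma$ is bounded on $L^p(\sigma)$ for every admissible $\sigma$ if and only if the strings of consecutive indices $n$ with $q_n=1$ have bounded length.
\end{cor}

\begin{proof}
If all the strings are shorter than $L$, then $N_{n+L}\ge2N_n$. Hence $1\le N_k\phi_k\le2L$ on $[k,\infty)$, and $\gamma\le4L^2$ for $\omega=1$.

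Suppose that the lengths are unbounded. If $\cI$ is finite, then $R_n\simeq n$, and $\rho_n=(n+2)^{-3}\log^{-2}(n+2)$ defines an admissible measure with $\phi_1\notin L^{p^*}(\sigma)$. If $\cI$ is infinite, choose $1\le k_1<k_2<\cdots$ in $\cI$ such that $(k_i,k_i+i]$ does not meet $\cI$. The function $f_i=\phi_{k_i}/\phi_{k_i}(k_i)$ satisfies $f_i(k_i+i)=i+1$. Choose $\rho_n>0$ recursively so that
\[
\rho_{k_i+i}=(i+1)^{-2}\rho_{k_i},\qquad f_i(n)^2\rho_n\le2^{-n}\rho_{k_i}\quad\text{if }k_i<n\ne k_i+i .
\]
For $n=k_j+j$, $j>i$, the second requirement is met by taking $\rho_{k_j}$ small. Then $\|f_i\|_2^2\le3\rho_{k_i}$, so that $\sigma$ is admissible, while $\|f_i\|_p\|f_i\|_{p'}\ge(i+1)^{1-2/p^*}\rho_{k_i}$. In both cases $\gamma=\infty$.
\end{proof}

\begin{ex}\label{ex:nonradial}
Radiality cannot be omitted, even for a finite measure on the $q$-homogeneous tree whose density decreases along every ray from $o$. Fix a ray $o=\zeta_0,\zeta_1,\dots$ and let $j(x)=\max\{j:x\in T_{\zeta_j}\}$. Put
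\[
h(x)=1+q^{2j(x)-|x|},\qquad\mu(x)=q^{-|x|}(1+|x|)^{-2},\qquad\sigma=\mu/h .
\]
The function $h-1$ is the Poisson kernel, so $h$ is harmonic. The measure $\sigma\le\mu$ is finite, and it decreases along rays because $h(y)\ge h(x)/q$ for $y\in s(x)$. By the mean value property on spheres, $\|h\|_2^2=\int h\,d\mu<\infty$ and
\[
\langle f,h\rangle=\int f\,d\mu=\mu(X)f(o),\qquad f\in\cA^2(\sigma).
\]
Thus $P_\sigma\one_{\{o\}}$ is a positive multiple of $h$. Summing along the ray gives $\|h\|_p^p\ge\sum_nq^{(p-2)n}(1+n)^{-2}=\infty$ for $p>2$. By duality, $P_\sigma$ is bounded on $L^p(\sigma)$ only for $p=2$.
\end{ex}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:radial}}\label{sub:proofs}

\subsubsection{Proof of Theorem~\ref{thm:main}}

For $i\in\Lambda_\sigma$ let $J_i=\{n:2^i\le\tau_n<2^{i+1}\}$. Then $\sum_{n\in J_i}\rho_n<2^{i+1}$, and by~\eqref{eq:size} we have $c^*\le4\cdot2^{-\max\{i,j\}}$ on $J_i\times J_j$. By H\"older's inequality,
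\[
\|\one_{J_i}C^*\one_{J_j}\|_p\le8\cdot2^{-\max\{i,j\}+i/p+j/p'}\le8\cdot2^{-|i-j|/p^*}.
\]
Moreover,
\[
\sum_{j\in\Lambda_\sigma}2^{-|i-j|/p^*}\le2\cN_\sigma(p^*)\sum_{h\ge0}2^{-h}=4\cN_\sigma(p^*).
\]
Schur's test gives $\|C^*\|_p\le32\cN_\sigma(p^*)$, and the upper bound follows from~\eqref{eq:red}.

For the lower bound we may assume $p\ge2$, by duality. Let $r=\lceil\cN_\sigma(p)/2\rceil$, so that $r\le p$. Take every other point of $\Lambda_\sigma$ in an extremal interval of length $p$. This gives levels $k_1<\dots<k_r$ with
\[
\tau_{k_{i+1}}\le\tau_{k_i}/2,\qquad\tau_{k_r}\ge2^{-p-1}\tau_{k_1}.
\]
Choose $\xi_i\in V_{k_i}$ with values in $\{-1,0,1\}$, equal to $1$ on at least a third of each set $s(v)\subseteq S_{k_i}$. If $k_1=0$, take $\xi_1=1$. With $k_{r+1}=\infty$, set
\[
f=\sum_{i=1}^r\one_{[k_i,k_{i+1})}\otimes\xi_i .
\]
The summands have disjoint supports, so $\|f\|_p^p\le\tau_{k_1}$. Let $E$ be the set of $x$ with $|x|\ge k_r$ and $\xi_i(x_{k_i})=1$ for all $i$. Then $\sigma(E)\ge3^{-r}\tau_{k_r}$. By Proposition~\ref{prop:dec} and~\eqref{eq:size},
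\[
P_\sigma f(x)\ge\sum_{i=1}^r\frac1{4\tau_{k_i}}\sum_{k_i\le m<k_{i+1}}\rho_m\ge\frac r8,\qquad x\in E.
\]
Hence $\|P_\sigma\|_p\ge\frac r8\,3^{-r/p}\,2^{-1-1/p}\ge r/72\ge\cN_\sigma(p)/144$.

Since $\tau_k\to0$, the set $\Lambda_\sigma$ is infinite. So $\|P_\sigma\|_p\to\infty$ as $p\to1$, and by interpolation $P_\sigma$ cannot be bounded on $L^1(\sigma)$.\qed

\subsubsection{Proof of Theorem~\ref{thm:radial}}

Clearly (i) implies (ii). Assume (ii), and test it on $g\otimes\xi$, where $k\in\cI$, $0\ne\xi\in V_k$, and $g$ has finite support in $[k,\infty)$. Proposition~\ref{prop:dec} gives $|\langle g,e_k\rangle|\,\|e_k\|_{p,\omega}\le\|P_\sigma\|_{p,\omega}\|g\|_{p,\omega}$. Hence $\gamma\le\|P_\sigma\|_{p,\omega}$.

To prove that (iii) implies (i) we need two lemmas. The first is a discrete form of the Hardy inequalities of~\cite{Mu,MS}, and we include its short proof. The implicit constants below depend only on $p$ and $\gamma$.

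\begin{lem}\label{lem:hardy}
Let $\nu$ be a measure on $\N$ and let $g\ge0$ be a finitely supported sequence. Put $G(n)=\sum_{m\ge n}g(m)\rho_m$ and $F(n)=\sum_{m\ge n}(R_m-R_n)g(m)\rho_m$.
\begin{enumerate}
\item[(a)] If $\nu([0,t])^{1/p}\|\one_{[t,\infty)}\|_{p',\omega'}\le1$ for all $t\in\N$, then $\|G\|_{L^p(\nu)}\lesssim\|g\|_{p,\omega}$.
\item[(b)] If $\nu([0,t])^{1/p}\|\phi_{t+1}\|_{p',\omega'}\le1$ and $\|(R_t-R)_+\|_{L^p(\nu)}\|\one_{[t,\infty)}\|_{p',\omega'}\le1$ for all $t\in\N$, then $\|F\|_{L^p(\nu)}\lesssim\|g\|_{p,\omega}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ be $G$ or $F$. It is nonincreasing and eventually zero. For each nonempty set $J_i=\{2^i<\Phi\le2^{i+1}\}$, put
\[
t_i=\max J_i,\qquad s_i=\min\{n:\Phi(n)\le2^{i-1}\},\qquad g_i=g\one_{[t_i,s_i)}.
\]
Since $[t_i,s_i)\subseteq J_i\cup J_{i-1}$, we have $\sum_i\|g_i\|_{p,\omega}^p\le2\|g\|_{p,\omega}^p$. Furthermore,
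\[
\|\Phi\|^p_{L^p(\nu)}\le4^p\sum_i\nu(J_i)\big(\Phi(t_i)-\Phi(s_i)\big)^p .
\]
Now $G(t_i)-G(s_i)=\langle g_i,\one_{[t_i,\infty)}\rangle$, so (a) follows from H\"older's inequality. Next,
\[
F(t_i)-F(s_i)=\langle g_i,\phi_{t_i+1}\rangle+(R_{s_i}-R_{t_i})G(s_i).
\]
The first term is treated in the same way. For the second, apply (a) to the measure $\tilde\nu$ obtained by placing, for each $i$, the mass $\nu(J_i)(R_{s_i}-R_{t_i})^p$ at $s_i$. This is allowed because $\tilde\nu([0,t])\le\|(R_t-R)_+\|_{L^p(\nu)}^p$.
\end{proof}

\begin{lem}\label{lem:mono}
Let $g_1\ge\dots\ge g_r\ge h\ge0$ be nonzero functions in $L^2(\sigma)$ such that $\|g_i\|_{p,\omega}\|g_i\|_{p',\omega'}\le\gamma\|g_i\|_2^2$ for all $i$. Then
\[
\Big\|\max_i\frac{g_i}{\|g_i\|_2^2}\Big\|_{p,\omega}\|h\|_{p',\omega'}\lesssim1 .
\]
\end{lem}

\begin{proof}
Let $u_1=g_1$ and, as long as possible, let $u_{s+1}$ be the first $g_i$ with $\|g_i\|_2^2<\frac12\|u_s\|_2^2$. The maximum is at most $2\sum_su_s/\|u_s\|_2^2$, so its norm is at most $2\gamma\sum_s\|u_s\|_{p',\omega'}^{-1}$. We have
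\[
\tfrac12\|u_s\|_2^2\le\|u_s\|_2^2-\|u_{s+1}\|_2^2\le2\langle u_s,u_s-u_{s+1}\rangle\le2\gamma\|u_s\|_2^2\,\frac{\|u_s-u_{s+1}\|_{p',\omega'}}{\|u_s\|_{p',\omega'}} .
\]
Since $u_{s+1}^{p'}+(u_s-u_{s+1})^{p'}\le u_s^{p'}$, it follows that
\[
\|u_{s+1}\|_{p',\omega'}^{p'}\le\big(1-(4\gamma)^{-p'}\big)\|u_s\|_{p',\omega'}^{p'} .
\]
Therefore $\sum_s\|u_s\|_{p',\omega'}^{-1}$ is comparable to its last term, which is at most $\|h\|_{p',\omega'}^{-1}$.
\end{proof}

Assume (iii). Put $a(n)=c^*(n,n)$ and $b(n)=\max_{k\in\cI\setminus\{0\}}\phi_k(n)/\|\phi_k\|_2^2$. If $1\le k\le n\le m$, then $\phi_k(m)=\phi_k(n)+R_m-R_n$. Hence
\begin{equation}\label{eq:ab}
\max\{a(n),\,b(n)(R_m-R_n)\}\le c^*(n,m)\le a(n)+b(n)(R_m-R_n),\qquad n\le m .
\end{equation}
We claim that, for every $t\in\N$,
\begin{equation}\label{eq:corner}
\|b\one_{[0,t]}\|_{p,\omega}\|\phi_{t+1}\|_{p',\omega'}\lesssim1,\qquad
\|c^*(\cdot,t)\one_{[0,t]}\|_{p,\omega}\|\one_{[t,\infty)}\|_{p',\omega'}\lesssim1 .
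\end{equation}
The first estimate is Lemma~\ref{lem:mono} for the functions $\phi_k$, $k\in\cI\cap[1,t]$, and $h=\phi_{t+1}$.

For the second, let $f_k=\phi_k/\phi_k(t)$ for $k\in\cI\cap[0,t]$, so that $c_k(\cdot,t)=f_k/\|f_k\|_2^2$. We have $f_0=1$ and
\[
f_k(n)=\Big(1+\frac{R_n-R_t}{R_t-R_{k-1}}\Big)_+,\qquad k\ge1 .
\]
So $f_k(n)$ is nonincreasing in $k$ if $n\le t$, and nondecreasing in $k$ if $n\ge t$. We split the indices into two groups.

Consider first those with $\|f_k\one_{[0,t]}\|_2^2\ge\frac12\|f_k\|_2^2$. The functions $g_k=\min\{f_k,1\}$ satisfy the hypotheses of Lemma~\ref{lem:mono}, with $h=\one_{[t,\infty)}$ and $2\gamma$ in place of $\gamma$. Since $c_k(\cdot,t)\le g_k/\|g_k\|_2^2$ on $[0,t]$, their contribution to~\eqref{eq:corner} is bounded.

If there are other indices, let $l$ be the smallest. For $k\ge l$ we have $\|f_k\|_2^2\ge\|f_l\one_{(t,\infty)}\|_2^2\ge\frac12\|f_l\|_2^2$, and so $c_k(\cdot,t)\le2f_l/\|f_l\|_2^2$ on $[0,t]$. Since $\one_{[t,\infty)}\le f_l$, these indices contribute at most $2\gamma$. This proves~\eqref{eq:corner}.

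By~\eqref{eq:ab} and~\eqref{eq:corner}, Lemma~\ref{lem:hardy}(a) applies to a fixed multiple of $\nu=a^p\omega\rho$, and Lemma~\ref{lem:hardy}(b) to a fixed multiple of $\nu=b^p\omega\rho$. Hence the operator
\[
Bg(n)=\sum_{m\ge n}c^*(n,m)g(m)\rho_m
\]
is bounded on $L^p(\omega\sigma)$. Condition (iii) is unchanged if $(p,\omega)$ is replaced by $(p',\omega')$, so the adjoint of $B$ is bounded on $L^p(\omega\sigma)$ too. The sum of these two operators dominates $C^*$, and (i) follows from~\eqref{eq:red}.\qed

\section{Weak type $(1,1)$ and B\'ekoll\'e--Bonami weights}\label{sec:weights}

Throughout this section $X$ is branching and $\sigma$ is a finite radial measure.

\begin{thm}\label{thm:weak}
There is an absolute constant $C$ such that
\[
\sigma(\{P_\sigma^+|f|>\lambda\})\le C\|f\|_1/\lambda,\qquad f\in L^1(\sigma),\ \lambda>0 .
\]
In particular, $P_\sigma$ is of weak type $(1,1)$.
\end{thm}

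Let $\cQ$ be the family of all sectors and pruned sectors, and write $\av f_Q=\sigma(Q)^{-1}\int_Qf\,d\sigma$. Following~\cite{CMR}, we say that $\omega\in B_p$ if
\[
[\omega]_p:=\sup_{Q\in\cQ}\av\omega_Q\av{\omega'}_Q^{p-1}<\infty .
\]
Whether this condition is necessary depends on the angles between consecutive vectors $e_k$.

\begin{defn}
Let $\delta_k=1-\langle e_k,e_{k+1}\rangle=\frac12\|e_k-e_{k+1}\|_2^2$. We call $\sigma$ \emph{nondegenerate} if there is $\eta\in(0,1)$ such that, for every $v\in X$, some $y\in[o,v]$ satisfies $\delta_{|y|}\ge\eta$ and $\sigma(U_v)\ge\eta\,\sigma(U_y)$.
\end{defn}

\begin{thm}\label{thm:BB}
Let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, such that
\begin{equation}\label{eq:Bp}
\|P_\sigma^+\|_{p,\omega}\le C_p\,[\omega]_p^{\max\{1,1/(p-1)\}},\qquad\omega\in B_p .
\end{equation}
Moreover, the two statements below are equivalent:
\begin{enumerate}
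\item[(i)] $\sigma$ is nondegenerate;
\item[(ii)] every weight $\omega$ for which $P_\sigma$ is bounded on $L^p(\omega\sigma)$ belongs to $B_p$.
\end{enumerate}
\end{thm}

Nondegeneracy is easy to check in the main cases.

\begin{prop}
If $\sup_v\sigma(T_v)/\sigma(v)<\infty$, then $\sigma$ is nondegenerate. If $\sup_nq_n<\infty$, then $\sigma$ is nondegenerate if and only if there is $L\geq1$ such that $\tau_{k+L}\le\tau_k/2$ for all $k$.
\end{prop}

\begin{proof}
From $e_{k+1}(k)=0$,~\eqref{eq:size} and $\varphi_k\ge\varphi_{k+1}$ we get
\begin{equation}\label{eq:delta}
\frac{\rho_k}{8\tau_k}\le\delta_k\le1-\sqrt{\beta_{k+1}/\beta_k}.
\end{equation}
The first assertion follows by taking $y=v$.

Let $\sigma$ be nondegenerate. Since $\sigma(U_v)\le2^{|y|-|v|}\sigma(U_y)$ for $y\in[o,v]$, the indices $j$ with $\delta_j\ge\eta$ have bounded gaps. Each of them satisfies $\beta_{j+1}\le(1-\eta)^2\beta_j$, so $L$ exists by~\eqref{eq:size}.

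Conversely, suppose that $L$ exists. Since $(1-\frac1{2L})^L\ge\frac12$, any $L$ consecutive indices include one with $\rho_j\ge\tau_j/(2L)$. Given $v\in S_k$ with $k\ge L$, let $j\le k$ be the last such index and let $y=v_j$. Then $\delta_j\ge1/(16L)$ and $\tau_{k+1}\ge\tau_{j+1}/2$, so that $\sigma(U_v)\ge\frac12(\sup_nq_n)^{-L}\sigma(U_y)$. For $k<L$ take $y=v$.
\end{proof}

\begin{oss}
The exponent in~\eqref{eq:Bp} is optimal, even for $P_{\mu_\alpha}$ on a homogeneous tree. In the notation of Example~\ref{ex:nonradial}, let $\omega'(x)=q^{(\alpha-1/n)j(x)}$ and $f=\omega'\one_{T_{\zeta_n}}$. Summing geometric series gives $[\omega]_p\lesssim n^{p-1}$ and $\|f\|_{p,\omega}^p=\|f\|_1\simeq n$. By~\eqref{eq:lower}, $P_{\mu_\alpha}f(\zeta_k)\gtrsim nq^{\alpha k}$ for $k\le n$, whence $\|P_{\mu_\alpha}f\|^p_{p,\omega}\gtrsim n^{p+1}$. Thus $\|P_{\mu_\alpha}\|_{p,\omega}\gtrsim n$. This settles $p\le2$, and duality settles $p>2$.
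\end{oss}

\subsection{Proofs of Theorems~\ref{thm:weak} and~\ref{thm:BB}}

Any two sets of $\cQ$ are nested or disjoint. Hence $Mf(z)=\sup_{z\in Q\in\cQ}\av{|f|}_Q$ is of weak type $(1,1)$ with constant $1$, and $\|M\|_p\le p'$. The same holds, relative to $\omega\sigma$, for the maximal operator $M_\omega$ defined by the averages $\av\cdot^\omega_Q$ with respect to a finite measure $\omega\sigma$.

By~\eqref{eq:upper}, for $f\ge0$ we have
\begin{equation}\label{eq:dom}
P^+_\sigma f\le4(Hf+H^*f+Af),
\end{equation}
where $H^*$ is the adjoint of $H$ and
\[
Hf=\sum_{v\in X}\av f_{T_v}\psi_{|v|}\one_{T_v},\qquad Af=\sum_{v\in X}\varepsilon_{|v|}\av f_{U_v}\one_{U_v}.
\]
Since $\sum_k\psi_k=1$, we have $Hf\le Mf$ and $\|H^*f\|_1=\|f\|_1$.

A family $\cS\subseteq\cQ$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\cS$, with $\sigma(E_Q)\ge\sigma(Q)/2$. We put $A_\cS f=\sum_{Q\in\cS}\av f_Q\one_Q$.

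\begin{lem}\label{lem:sparse}
There is a random sparse family $\cS$ such that $Af=8\,\mathbb E[A_\cS f]$ for all $f\ge0$.
\end{lem}

\begin{proof}
The sets $I_j=\{k:2^j\le\tau_{k+1}<2^{j+1}\}$ are finite intervals. If $I_j=[a,b]$, then by~\eqref{eq:size}
\[
\sum_{k\in I_j}\varepsilon_k\le1+\log\frac{\beta_{a+1}}{\beta_{b+1}}\le1+\log8<4 .
\]
From each $I_j$ select at most one index, choosing $k$ with probability $\varepsilon_k/4$. Then toss an independent fair coin, and keep only the indices coming from even $j$, or only those from odd $j$. Each $k$ is kept with probability $\varepsilon_k/8$. Let $\cS$ consist of the sets $U_v$ such that $|v|$ is kept. If $k<k'$ are consecutive kept indices, then $\tau_{k'+1}\le\tau_{k+1}/2$. So for $Q=U_v$, $|v|=k$, we can take $E_Q=\{x\in Q:|x|\le k'\}$, or $E_Q=Q$ if $k$ is the last kept index.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:weak}}

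By~\eqref{eq:dom} it suffices to treat $Af$ for $f\ge0$. Let $G$ be the part of the sum defining $Af$ in which $\av f_{U_v}\le\lambda$. Then $Af=G$ outside $\{Mf>\lambda\}$, a set of measure at most $\|f\|_1/\lambda$. By Lemma~\ref{lem:sparse}, for every $g\ge0$,
\[
\langle G,g\rangle\le16\,\mathbb E\sum_{Q\in\cS}\sigma(E_Q)\min\{\av f_Q,\lambda\}\av g_Q\le16\int\min\{Mf,\lambda\}\,Mg\,d\sigma .
\]
Now $\|Mg\|_2\le2\|g\|_2$, and
\[
\|\min\{Mf,\lambda\}\|_2^2=\int_0^\lambda2t\,\sigma(\{Mf>t\})\,dt\le2\lambda\|f\|_1 .
\]
Hence $\|G\|_2^2\le2^{11}\lambda\|f\|_1$, and Chebyshev's inequality completes the proof.\qed

\subsubsection{Proof of the weighted estimate~\eqref{eq:Bp}}

Given~\eqref{eq:dom} and Lemma~\ref{lem:sparse}, we can follow Lerner~\cite{Le} and Moen~\cite{Mo}. Let $f,g\ge0$. For $Q\in\cQ$,
\[
\av f_Q^{p-1}\le[\omega]_p\frac{\sigma(Q)}{\omega(Q)}\big(\av{f/\omega'}^{\omega'}_Q\big)^{p-1}\le\frac{[\omega]_p}{\omega(Q)}\int_Q\big(M_{\omega'}(f/\omega')\big)^{p-1}d\sigma .
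\]
Thus $(Mf)^{p-1}\le[\omega]_pM_\omega\big(\omega^{-1}(M_{\omega'}(f/\omega'))^{p-1}\big)$. The bounds for $M_\omega$ on $L^{p'}(\omega\sigma)$ and for $M_{\omega'}$ on $L^p(\omega'\sigma)$ give $\|H\|_{p,\omega}\le\|M\|_{p,\omega}\lesssim[\omega]_p^{1/(p-1)}$. Since $[\omega']_{p'}=[\omega]_p^{p'-1}$, duality gives $\|H^*\|_{p,\omega}\lesssim[\omega]_p$.

Let $\cS$ be sparse and $p\ge2$. Since $\sigma(Q)\le2\sigma(E_Q)\le2\omega(E_Q)^{1/p}\omega'(E_Q)^{1/p'}$, we have
\[
\frac{\omega(Q)\omega'(Q)}{\sigma(Q)}\le[\omega]_p\,\sigma(Q)^{p-1}\omega'(E_Q)^{2-p}\le2^{p-1}[\omega]_p\,\omega'(E_Q)^{1/p}\omega(E_Q)^{1/p'}.
\]
By H\"older's inequality,
\[
\langle A_\cS(f\omega'),g\omega\rangle=\sum_{Q\in\cS}\frac{\omega(Q)\omega'(Q)}{\sigma(Q)}\av f^{\omega'}_Q\av g^\omega_Q\le2^{p-1}[\omega]_p\|M_{\omega'}f\|_{p,\omega'}\|M_\omega g\|_{p',\omega}.
\]
So $\|A_\cS\|_{p,\omega}\lesssim[\omega]_p$. As $A_\cS$ is self-adjoint, for $p<2$ we get the bound $[\omega]_p^{1/(p-1)}$. Averaging over $\cS$ proves~\eqref{eq:Bp}.\qed

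\subsubsection{Proof that (i) implies (ii) in Theorem~\ref{thm:BB}}

Let $P_\sigma$ be bounded on $L^p(\omega\sigma)$, and hence on $L^{p'}(\omega'\sigma)$. Each $K(z,\cdot)$ is bounded, so by Fatou's lemma these inequalities extend to bounded functions. The constants below depend on $p$, $\eta$ and $\|P_\sigma\|_{p,\omega}$. If $K$ has constant sign and $|K|\ge\lambda>0$ on $E\times F$, then testing on $\omega'$ restricted to finite subsets of $F$ gives
\begin{equation}\label{eq:test}
\omega(E)^{1/p}\omega'(F)^{1/p'}\lesssim1/\lambda .
\end{equation}
In particular, $\omega(X)$ and $\omega'(X)$ are finite, by~\eqref{eq:lower} with $v=o$.

We first prove the $B_p$ inequality on $U_y$ when $|y|=j$ and $\delta_j\ge\eta$. The kernel can change sign, so we select the levels
\[
J=\{n>j:e_j(n)^2\le(1-\eta/2)\,e_{j+1}(n)^2\}.
\]
Since $e_j$ and $e_{j+1}$ are nonnegative unit vectors,~\eqref{eq:size} yields
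\[
\eta\le\frac12\sum_n|e_{j+1}(n)^2-e_j(n)^2|\rho_n=\sum_n\big(e_{j+1}(n)^2-e_j(n)^2\big)_+\rho_n\le\frac4{\tau_{j+1}}\sum_{n\in J}\rho_n+\frac\eta2 .
\]
Hence $\sum_{n\in J}\rho_n\ge\eta\tau_{j+1}/8$. For $n,m\in J$ we have $c_j(n,m)\le(1-\eta/2)c_{j+1}(n,m)$, and Lemma~\ref{lem:uni} then forces $c_0(n,m)\le\dots\le c_{j+1}(n,m)$. By~\eqref{eq:K} and~\eqref{eq:size},
\begin{equation}\label{eq:neg}
K(z,x)\le-\frac{\eta}{8\sigma(U_y)}\qquad\text{if }z\wedge x=y\text{ and }|z|,|x|\in J .
\end{equation}

Divide $s(y)$ into two parts, each with at least a third of its elements. This splits $E=\{x\in U_y:|x|\in J\}$ into two sets $E_1,E_2$ with $\sigma(E_i)\ge\eta\sigma(U_y)/24$. Put $a_i=\omega(E_i)^{1/p}$ and $b_i=\omega'(E_i)^{1/p'}$. By~\eqref{eq:test} and~\eqref{eq:neg}, both $a_1b_2$ and $a_2b_1$ are $\lesssim\sigma(U_y)$. By H\"older's inequality, $a_ib_i\gtrsim\sigma(U_y)$. Since $(a_1b_1)(a_2b_2)=(a_1b_2)(a_2b_1)$, we also have $a_ib_i\lesssim\sigma(U_y)$. Thus
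\[
\omega(E)^{1/p}\omega'(E)^{1/p'}\lesssim\sigma(U_y).
\]
To pass from $E$ to $U_y$, let $\xi\in V_{j+1}$ vanish outside $s(y)$ and take each $q_j$-th root of unity once on $s(y)$. For $f=\one_J\otimes\xi$ we have $|f|=\one_E$, while $|P_\sigma f|\ge\eta/32$ on $U_y$ by Proposition~\ref{prop:dec} and~\eqref{eq:size}. Hence $\omega(U_y)\lesssim\omega(E)$ and $\omega'(U_y)\lesssim\omega'(E)$. This proves $\omega(U_y)^{1/p}\omega'(U_y)^{1/p'}\lesssim\sigma(U_y)$.

By nondegeneracy, every $U_v$ lies in such a set $U_y$ of comparable measure, so the same inequality holds for $U_v$. Finally, $\omega(T_v)^{1/p}\omega'(T_v)^{1/p'}$ is at most
\[
\omega(\{v\})^{1/p}\omega'(T_v)^{1/p'}+\omega(T_v)^{1/p}\omega'(\{v\})^{1/p'}+\omega(U_v)^{1/p}\omega'(U_v)^{1/p'},
\]
and the first two terms are $\lesssim\sigma(T_v)$ by~\eqref{eq:lower} and~\eqref{eq:test}. So $\omega\in B_p$.\qed

\subsubsection{Proof that (ii) implies (i) in Theorem~\ref{thm:BB}}

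Suppose that (i) fails. For every $\eta\in(0,1)$ there is then a level $k$ such that, for $v\in S_k$,
\[
\min\{\delta_j,\theta_j\}<\eta\quad\text{for all }j\le k,\qquad\text{where }\theta_j=\frac{\sigma(U_v)}{\sigma(U_{v_j})}\le2^{j-k}.
\]
In particular $\delta_k<\eta$, so $k\to\infty$ as $\eta\to0$, by~\eqref{eq:delta}. Let $E$ be the union of $\lfloor q_k/2\rfloor$ of the sectors $T_u$, $u\in s(v)$. For $z\in E$ and $x\notin E$ we have $|z\wedge x|\le k$. So~\eqref{eq:K} gives $K=\sum_{j\le k}K_j$ on $E\times(X\setminus E)$, where
\[
K_j(z,x)=N_j(c_j-c_{j+1})(|z|,|x|)\,\one_{T_{v_j}}(z)\one_{T_{v_j}}(x).
\]
We estimate $K_j$ in two ways. First,
\[
\iint_{X\times X}K_j^2\,d\sigma\,d\sigma=2-2\langle e_j,e_{j+1}\rangle^2\le4\delta_j .
\]
Second, for $z\in E\cap S_n$,~\eqref{eq:size} gives
\[
\int_XK_j(z,\cdot)^2d\sigma=N_j\|e_j(n)e_j-e_{j+1}(n)e_{j+1}\|_2^2\le N_j\big(e_j(n)^2+e_{j+1}(n)^2\big)\le\frac8{\sigma(U_{v_j})},
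\]
so the integral of $K_j^2$ over $E\times X$ is at most $8\theta_j$. Therefore the Hilbert--Schmidt norm of $\one_EP^+_\sigma\one_{X\setminus E}$ is at most
\[
\sum_{i\ge0}\big(8\min\{\eta,2^{-i}\}\big)^{1/2},
\]
which tends to $0$ with $\eta$. By Theorem~\ref{thm:main} and interpolation, the norm of this operator on $L^p(\sigma)$ tends to $0$ as well.

We can thus find vertices $v^{(i)}$, $i\geq1$, on increasing levels, whose sets $E_i$ satisfy $\|\one_{E_i}P^+_\sigma\one_{X\setminus E_i}\|_p\le4^{-i}$. We take them adjacent to a fixed ray from $o$ but not on it, so that their sectors are disjoint. Let $\omega=2^{ip}$ on $E_i$ and $\omega=1$ elsewhere. Then
\[
\omega(z)^{1/p}\omega(x)^{-1/p}\le1+\sum_{i\geq1}2^i\one_{E_i}(z)\one_{X\setminus E_i}(x),
\]
and so $\|P^+_\sigma\|_{p,\omega}\le\|P^+_\sigma\|_p+1$. On the other hand, for $Q=U_{v^{(i)}}$ we have $\av\omega_Q\ge2^{ip}/3$ and $\av{\omega'}_Q\ge1/2$. Hence $\omega\notin B_p$, and (ii) fails.\qed

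\end{document}
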